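\documentclass[aps,pra,onecolumn,notitlepage,11pt]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sref}[1]{\S\ref{#1}}

\begin{document}

\title{Can the clicks of the detectors reveal the law of a local universe?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When no decomposition into subsystems is given, unitary symmetry prevents quantum measurements from revealing anything about the Hamiltonian except its spectrum. This seems to put space and the interactions out of reach. Cotler, Penington and Ranard conjectured that a generic local Hamiltonian is nevertheless determined by its spectrum. Their theorem assumes that one such Hamiltonian exists, an assumption supported only numerically, on small systems.

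Here the conjecture is proved for two-body interactions among $n$ qubits, for every sufficiently large $n$. Almost every such Hamiltonian is fixed by its spectrum, up to single-qubit unitaries, permutations of the qubits, and transposition. The same holds on periodic lattices of any dimension with a large enough finite interaction range, where the spectrum also identifies the lattice.

As a consequence, the limitation imposed by unitary symmetry can be stated exactly for these systems. Timed clicks determine the law, and leave undetermined precisely the relative phases of the wavefunction in the energy basis.
\end{abstract}

\maketitle

\tableofcontents

%--------------------------------------------------------
\section{Introduction}

Wheeler's ``it from bit'' proposes that space, matter and law are all built from outcomes of measurements \cite{Wheeler}. Stoica objected that Quantum Mechanics is too symmetric for this \cite{Sto14}. A list of abstract observables and outcomes, he argued, informs us only about the dimension of the Hilbert space. He added that even with the Hamiltonian at hand, a preferred tensor product structure (TPS) must be known before local interactions can be recovered. Algorithms that learn an interaction graph from measurements do take the TPS as given \cite{BLMT}.

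The discussion has since gone in two directions. On the negative side, Stoica proved that the Hamiltonian cannot single out a TPS, and that at least exponentially many parameters remain free \cite{Sto22,Sto24}. These obstructions concern the description of the state. They leave open whether the \emph{form of the law} can be recovered \cite{SFD,Sto26}.

On the positive side, Cotler, Penington and Ranard conjectured that a generic $k$-local Hamiltonian has no \emph{dual}, that is, no essentially different $k$-local Hamiltonian with the same spectrum \cite{CPR}. They proved that one suitable example without duals implies the generic statement in its class, and they found an example numerically among translation-invariant chains of ten spins. Their result is a starting point for attempts to derive space from the Hamiltonian \cite{CS}, and a recent review singles out its reliance on an assumed example as an important weakness \cite{SFD}. I know of no earlier proof, for arbitrarily large systems, even of the weaker claim that a generic $2$-local Hamiltonian has finitely many duals.

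In this article I prove the conjecture for $k=2$ and all sufficiently large numbers of qubits, both for all-to-all interactions and for finite-range lattices (Theorem \ref{thm:main}). Thus the TPS need not be known in order to recover the interactions. It is enough to know that a local one exists. The no-go results then become an exact classification of what the clicks leave undetermined (Theorem \ref{thm:hidden}).

The plan of passing from one example to almost all Hamiltonians comes from \cite{CPR}, although their theorems are not used here. Removing a singular set of codimension two is a method familiar from the rigidity of frameworks \cite{GHT}. What has to be supplied is a proof that the singular set is this small, and the example itself.

%--------------------------------------------------------
\section{A local universe behind the clicks}

\subsection{Histories with a clock}

Consider an abstract Hilbert space $\mc H$ of dimension $2^n$, with a traceless Hamiltonian $\hat H$. A \emph{frame} is a unitary map $W:\mc H\to(\C^2)^{\otimes n}$, and the \emph{law} in that frame is $W\hat HW^{-1}$. A TPS is a frame taken up to single-qubit unitaries and permutations of the qubits. The observer is not given a frame.

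The histories of \cite{Sto14} consist of Heisenberg observables, which absorb the dynamics. I let a history record the time, the Schr\"odinger observable and the outcome of each measurement. The following fact is elementary.

\begin{proposition}\label{prop:clicks}
There is a sequence of measurements whose history determines $\hat H$ almost surely. The laws compatible with it are exactly the Hermitian operators having the spectrum of $\hat H$, and no further history excludes any of them.
\end{proposition}

\begin{proof}
To prepare $\psi$ with probability $2^{-n}$, measure in two mutually unbiased bases, the second containing $\psi$. Then wait a time $t$ and measure $\ket\phi\bra\phi$. Repeat this infinitely often for each $(\psi,\phi,t)$ in a countable dense set. The frequencies give $|\bra\phi e^{-i\hat Ht}\ket\psi|^2$, hence $[\hat H,\cdot\,]$, hence $\hat H$. No probability depends on $W$, and $W\hat HW^{-1}$ runs through all Hermitian operators with the given spectrum.
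\end{proof}

Spectra are always counted with multiplicities.

\subsection{Local laws}

Let $\Lambda$ be a graph on $\{1,\dots,n\}$ with $e$ edges. The laws local on $\Lambda$ form the real vector space $V_\Lambda$, of dimension $3n+9e$, of operators
\begin{equation}
H=\sum_{i}\sum_a h_i^a\sigma_i^a+\sum_{ij\in\Lambda}\sum_{a,b}J_{ij}^{ab}\sigma_i^a\sigma_j^b,
\end{equation}
where $\sigma^a$ are the Pauli matrices. The group $K=\mathrm{SU}(2)^n$ acts on $V_\Lambda$ by conjugation. As in \cite{CPR}, two laws are \emph{equivalent} if they are related by $K$, permutations of the qubits, and transposition. Equivalent laws have the same spectrum.

\begin{definition}
Put $n_0=3\cdot10^6$. A graph is \emph{admissible} if it is isomorphic to one of the following.
\begin{enumerate}
\item The complete graph $K_n$, with $n\ge n_0$.
\item A \emph{lattice} $\Z_{M_1}\times\dots\times\Z_{M_D}$ of any dimension $D\geq1$, in which two sites are joined when each coordinate differs by at most $R$. It is required that $M_a\ge5R$ and $\lfloor R/2\rfloor^D\ge n_0$.
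\end{enumerate}
\end{definition}

The constants are not optimized. The range $R$ need not grow with the lattice. Admissible graphs have constant degree, denoted by $d$. For a set $A$ of sites, let $\cut(A)$ be $|A|$ plus the number of edges leaving $A$.

\begin{lemma}\label{lem:graph}
(a) An admissible graph has a \emph{skeleton}: a connected spanning subgraph $\Gamma$ with all degrees at least $100$ and no cycles of length $3$ or $4$.

(b) In a lattice, distinct sites have distinct closed neighborhoods. Moreover, $\cut(A)=d+1$ exactly when $A$ is a single site, and $\cut(A)=2d$ exactly when $A$ is an edge.
\end{lemma}

\begin{proof}
(a) The incidence graph of the projective plane of order $101$ has $20606$ vertices, degree $102$ and girth $6$. In a clique with at least $n_0$ vertices, place as many disjoint copies as fit; there are more than $100$. Join the $r$-th leftover vertex to the $r$-th vertex of every copy. This creates no cycle shorter than $6$. A lattice splits into boxes with sides between $\lfloor R/2\rfloor$ and $R$, which are such cliques. Finally, connect the components by edges of $\Lambda$ without creating cycles.

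(b) Closed neighborhoods are boxes of side $2R+1<M_a$, so they are distinct. Sites, edges and non-adjacent pairs have cuts $d+1$, $2d$ and $2d+2$. Let $w=|A|\ge3$. If $w\le d$, then $\cut(A)\ge w(d+2-w)$, with equality only for cliques. Cliques have at most $(R+1)^D<d$ sites, so $\cut(A)>2d$. If $d<w<n$, use Mader's theorem that a connected vertex-transitive graph of degree $d$ is $d$-edge-connected \cite{Mader}. It gives $\cut(A)\ge w+d>2d$. If $w=n$, then $\cut(A)=n>2d$.
\end{proof}

\subsection{The question and its answer}

By Proposition \ref{prop:clicks}, the question to be decided is this:

\emph{If we know that the law is local in some frame, but not in which one, does the spectrum tell us the law?}

\begin{theorem}\label{thm:main}
Let $\Lambda$ be admissible, with $n$ vertices and $e$ edges. All $H$ in an open subset of full measure of $V_\Lambda$ have the following property. If $\Lambda'$ is admissible, with $n$ vertices and at most $e$ edges, and $H'\in V_{\Lambda'}$ has the spectrum of $H$, then $H'$ is equivalent to $H$.
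\end{theorem}

An inequivalent $H'$ of this kind will be called a \emph{dual} of $H$. For $\Lambda=K_n$ the competitor $H'$ is an arbitrary $2$-local Hamiltonian, so this is the conjecture of \cite{CPR} for $k=2$ and $n\ge n_0$ qubits.

If $H$ and $H'$ are both generic in their own classes, the condition on the number of edges can be dropped, by exchanging their roles. So if a law is drawn from a probability density on $V_\Lambda$, with $\Lambda$ an unknown admissible graph, \emph{the clicks almost surely determine $\Lambda$}. For a lattice this includes the dimension of space, since the numbers $d+1=(2R+1)^D$ and $(R+1)^D$, the size of a largest clique, determine $R$ and $D$.

%--------------------------------------------------------
\section{Why can the law be read from the spectrum?}

I first show that near a classical Ising law, different spin flips leave independent marks on the eigenvalues (\sref{s:almost}, \sref{s:flips}). This implies that either almost all laws have duals or almost none do (\sref{s:all}). I then find classical laws whose duals can be listed (\sref{s:classical}), and perturb them into laws without duals (\sref{s:example}).

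\subsection{Almost classical laws}\label{s:almost}

Let $\ket s$, $s\in\{\pm1\}^n$, be the eigenbasis of the operators $Z_i=\sigma_i^z$, and let $s^A$ be $s$ with the spins in $A$ flipped. Following Griffiths \cite{Griffiths}, add a ghost spin $s_0=1$, $Z_0=I$. Affine functions on the cube are then linear forms in $s_0,\dots,s_n$. Let $\mc A_i$ be the space of complex affine functions not involving $s_i$. Degrees of functions on the cube refer to their multilinear expansions.

Each element of the complexification $V_\Lambda^\C$ is uniquely of the form
\begin{equation}
H(y,u,c)=\sum_{0\le i<j}y_{ij}Z_iZ_j+\sum_{i\ge1}\sum_{\alpha=\pm}\sigma_i^\alpha u_i^\alpha(Z)+\sum_{1\le i<j}\sum_{\alpha,\beta=\pm}c_{ij}^{\alpha\beta}\sigma_i^\alpha\sigma_j^\beta .
\end{equation}
Here $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$, $y_{ji}=y_{ij}$, and $u_i^\alpha(s)=\sum_{t\ne i}u_{it}^\alpha s_t\in\mc A_i$. A coefficient with two nonzero site indices vanishes unless they form an edge of $\Lambda$. For Hermitian $H$, the $y_{ij}$ are real and $u_i^-=\overline{u_i^+}$, and I write $u_i=u_i^+$.

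Call $H$ \emph{aligned} if all $u_{i0}^\pm=0$, so that all fields point along $z$. A Hermitian law whose fields are close to nonzero vectors along $z$ is aligned by a small rotation in $K$. For a set $\Sigma$ of sites, $u^\Sigma$ denotes $u$ with $u_i^+$ and $u_i^-$ exchanged for $i\in\Sigma$. Transposition makes this exchange at all sites.

Write $E_y$, or $E$, for the diagonal part, and put
\begin{equation}
\ell_i=\sum_{t\ne i}y_{it}s_t,\qquad L_i=E(s)-E(s^i)=2s_i\ell_i,\qquad L_{ij}=E(s)-E(s^{ij})=L_i+L_j-4y_{ij}s_is_j .
\end{equation}
If $E(s)$ is a simple eigenvalue of $E$, it continues to an eigenvalue $\lambda_s$ that is analytic in $(y,u,c)$ \cite{Kato}. The Rayleigh--Schr\"odinger series reads
\begin{equation}\label{eq:series}
\lambda_s=E(s)+\sum_i\frac{u_i^+u_i^-}{L_i}+\sum_{i<j}\frac{c_{ij}^{s_i,s_j}c_{ij}^{-s_i,-s_j}}{L_{ij}}+T(u,c)+\dots
\end{equation}
The omitted terms are either cubic in $c$, or of order at least four in $(u,c)$. The term $T=\sum_{i<j}T_{ij}$ collects the closed paths made of a flip of $i$, a flip of $j$ and a double flip.

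To write $T_{ij}$, abbreviate
\begin{equation*}
a=L_i,\quad b=L_j,\quad \kappa=4y_{ij}s_is_j,\quad x^\pm=u_i^{\pm s_i}(s),\quad z^\pm=u_j^{\pm s_j}(s),\quad \gamma^{\alpha\beta}=c_{ij}^{\alpha s_i,\beta s_j}.
\end{equation*}
Flipping $j$ changes $x^\pm$ by $\mu^\pm=-2s_ju_{ij}^{\pm s_i}$, and flipping $i$ changes $z^\pm$ by $\nu^\pm=-2s_iu_{ji}^{\pm s_j}$. The six paths give
\begin{equation}\label{eq:T}
T_{ij}=\gamma^{++}Y^-+\gamma^{--}Y^++\frac{\gamma^{+-}x^-z^++\gamma^{-+}x^+z^-}{ab},
\end{equation}
where
\begin{equation*}
Y^\pm=\frac{1}{a+b-\kappa}\left(\frac{x^\pm(z^\pm+\nu^\pm)}{a}+\frac{z^\pm(x^\pm+\mu^\pm)}{b}\right).
\end{equation*}

\subsection{Spin flips cannot imitate one another}\label{s:flips}

Call a family of linear forms in $s_0,\dots,s_n$ \emph{spread} if it remains linearly independent when any six variables are set to zero. Part (a) of the next lemma is a form of Gottlieb's theorem \cite{Gottlieb}.

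\begin{lemma}\label{lem:cube}
Let $\ell,u^\pm,w^\pm,w,g$ be affine functions. The equalities below are equalities on the cube, and $\equiv$ means equality modulo constant multiples of $\ell$.

(a) If $\ell$ depends on more than $2k$ spins and $F\neq0$ has degree $k$, then $\ell F$ has degree $k+1$.

(b) If $(\ell,u^+,u^-)$ is spread and $u^+w^-+u^-w^+=\ell g$, then $w^\pm\equiv\pm\omega u^\pm$ for some $\omega\in\C$.

(c) If $(\ell,u^+,u^-)$ is spread and $w^+w^--u^+u^-=\ell g$, then for some $\omega\ne0$, either $w^\pm\equiv\omega^{\pm1}u^\pm$ or $w^\pm\equiv\omega^{\pm1}u^\mp$.

(d) If $\ell$ is real and spread, and $|w|^2=\ell g$, then $w\equiv0$.
\end{lemma}

\begin{proof}
(a) The part of degree $k+1$ is computed with the rule $s_t^2=0$. Spins absent from $\ell$ are spectators. After rescaling the other $r$ variables, multiplication by $\ell$ is the raising operator $S_+$ of $r$ spins. In degree $j\le k$ we have $\|S_+F\|^2=\|S_-F\|^2+(r-2j)\|F\|^2>0$.

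In (b)--(d), the difference of the two sides is a quadratic form in $s_0,\dots,s_n$ of rank at most six that vanishes on the cube. It therefore equals $q=\sum_{t\in I}q_ts_t^2$, with $|I|\le6$ and $\sum q_t=0$. Work in the polynomial ring modulo $\ell$. By hypothesis the $s_t$, $t\in I$, together with $u^\pm$ in (b) and (c), are independent variables there.

(b) Setting $u^\pm=0$ gives $q=0$. Unique factorization gives the claim.

(c) Set $s_I=0$ and factorize. After possibly exchanging $u^+$ and $u^-$, we get $w^\pm=\omega^{\pm1}u^\pm+f^\pm$, with $f^\pm$ linear in $s_I$. Then $\omega u^+f^-+\omega^{-1}u^-f^++f^+f^-=q$, which forces $f^\pm=0$.

(d) On the real hyperplane $\ell=0$ we have $q=|w|^2\ge0$, so all $q_t\ge0$. Hence $q=0$, and $w$ vanishes on the hyperplane.
\end{proof}

Now consider functions of the form
\begin{equation}\label{eq:marks}
P+\sum_i\frac{N_i}{L_i}+\sum_{i<j}\frac{N_{ij}}{L_{ij}}+T(u,c).
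\end{equation}
Here $P$ and $N_i$ have degree at most two, $N_i$ does not involve $s_i$, $N_{ij}$ depends only on $s_i,s_j$, and $c$ is arbitrary. Say that $(y,u)$ \emph{separates} on a set $S$ of configurations if no denominator vanishes on $S$, and the vanishing of \eqref{eq:marks} on $S$ implies
\begin{equation}\label{eq:separate}
c=0,\qquad N_{ij}=0,\qquad N_i\in\ell_i\mc A_i .
\end{equation}
For fixed $(y,u)$ this concerns a linear map between finite-dimensional spaces. So it has a quantitative form: if \eqref{eq:marks} is $O(\eta)$, then so are $c$, $N_{ij}$ and $\dist(N_i,\ell_i\mc A_i)$.

Fix a skeleton $\Gamma$ of $\Lambda$. Let $\mc W$ be the complex vector space of aligned pairs $(y,u)$ supported on $\Gamma$, with arbitrary fields $y_{0i}$. Call a point of $\mc W$ \emph{almost free} if all its coordinates, with at most one exception, are algebraically independent over $\Q$. The exception matters, because every hypersurface contains such a point.

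\begin{lemma}\label{lem:separate}
(a) At an almost free point, all triples $(\ell_i,u_i^+,u_i^-)$ are spread. The set $S$ of configurations where $E(s)$ is simple has density at least $1-2^{-100}$, and $(y,u)$ separates on $S$.

(b) For almost all Hermitian aligned $(y,u)$ supported on $\Lambda$, the triples are spread and every $(y,u^\Sigma)$ separates on the whole cube. Moreover, let $\mathbf 1$ denote the $c$ with all entries $1$ on the edges of $\Lambda$. If $\Sigma$ is neither empty nor the set of all sites, then $T(u,\mathbf1)$ is not of the form \eqref{eq:marks} built from $(y,u^\Sigma)$.

(c) Let $\Lambda=K_n$, and regard $s_0,\dots,s_n$ as $n+1$ free spins without fields. For almost all real $y$, the implication \eqref{eq:separate} holds for this system, with the term $T$ omitted.
\end{lemma}

\begin{proof}
\emph{Step 1: the set $S$.} The triples are spread because each site has at least $100$ neighbors in $\Gamma$ and only one coordinate is exceptional.

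Up to scale there is at most one rational linear relation among the coordinates of $y$. An equality $E(s)=E(s^A)$ with $A\ne\emptyset$ is the relation
\[
\sum_{i\in A}y_{0i}s_i+\sum_{i\in A,\ t\notin A,\ it\in\Gamma}y_{it}s_is_t=0 .
\]
This determines $A$. It also leaves at most two patterns for the spins at a fixed $i\in A$ and its neighbors. Hence the complement of $S$ has density at most $2\cdot2^{-101}$.

\emph{Step 2: isolating a pair.} Let $\Gamma(i)$ be the set of neighbors of $i$, and $\Gamma[i]=\Gamma(i)\cup\{i\}$. Since $\Gamma$ has no short cycles, $|\Gamma(i)\cap\Gamma[p]|\le1$ for $p\ne i$. Now $L_p$ depends only on the spins in $\Gamma[p]$, and the terms with indices $pq$ depend only on those in $\Gamma[p]\cup\Gamma[q]$. It follows that
\begin{equation}\label{eq:low}
\text{a term of \eqref{eq:marks} without the index $i$ has degree at most $3$ in the spins of $\Gamma(i)$.}
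\end{equation}

Suppose \eqref{eq:marks} vanishes on $S$. Fix $i,j$ and the values of $s_i,s_j$. Choose $18$ pairs $(I,J)$ of four-element sets $I\subset\Gamma(i)\setminus\Gamma[j]$, $J\subset\Gamma(j)\setminus\Gamma[i]$, all disjoint. Choose them so that the edges from $i$ to $I$ and from $j$ to $J$ do not carry the exceptional coordinate. Since $4\cdot18\cdot2^8<2^{100}$, there is an $s$ with the given $s_i,s_j$ for which all $18$ subcubes $\{s^A:A\subset I\cup J\}$ lie in $S$.

By \eqref{eq:low}, the alternating sum over such a subcube removes every term except $F=N_{ij}/L_{ij}+T_{ij}$. By \eqref{eq:T}, $F$ is a rational function of $\xi=(a,x^+,x^-)$ and $\zeta=(b,z^+,z^-)$. Thus
\begin{equation}\label{eq:difference}
\sum_{A\subset I\cup J}(-1)^{|A|}\,F\Big(\xi_0+\sum_{t\in A\cap I}\xi_t,\ \zeta_0+\sum_{t\in A\cap J}\zeta_t\Big)=0 .
\end{equation}
Here $\xi_0,\zeta_0$ are the values at $s$, $\xi_t=-2s_t(2s_iy_{it},u_{it}^{s_i},u_{it}^{-s_i})$, and $\zeta_t$ is defined likewise.

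Let $\mathbb F$ be the field generated by the $16$ numbers $\xi_0,\zeta_0,\kappa,\mu^\pm,\nu^\pm,\gamma^{\alpha\beta},N_{ij}$. It is the same for all $18$ pairs. The components of all the increments $\xi_t,\zeta_t$ are jointly algebraically independent over $\Q$. So for at least one pair, its $24$ components are algebraically independent over $\mathbb F$. Otherwise their total transcendence degree would be at most $16+18\cdot23<18\cdot24$.

For that pair, \eqref{eq:difference} is an identity in the increments. Differentiate once with respect to a component of each of the eight increments. Only the term $A=I\cup J$ survives. Therefore \emph{every derivative of $F$ of order four in $\xi$ and order four in $\zeta$ vanishes identically}.

The coefficient of $x^\alpha z^\beta$ in $F$ is $\gamma^{-\alpha,-\beta}$ times
\[
\varphi_1=\frac1{ab}\quad(\alpha\ne\beta),\qquad\text{or}\qquad\varphi_2=\frac{a+b}{ab(a+b-\kappa)}\quad(\alpha=\beta).
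\]
We have $\partial_a^3\partial_b^3\varphi_1\ne0$. If $\kappa=0$, then $\varphi_2=\varphi_1$. If $\kappa\ne0$, then $\partial_a^3\partial_b^3\varphi_2$ has a pole along $a+b=\kappa$, so it is linearly independent of $\partial_a^3\partial_b^3\varphi_1$. In both cases all $\gamma^{\alpha\beta}=0$. Applying $\partial_a^4\partial_b^4$ then gives $N_{ij}=0$.

\emph{Step 3: isolating a site.} We now have $P+\sum_pN_p/L_p=0$ on $S$. Choose a set $I\subset\Gamma(i)$ of seven sites with $y_{it}\ne0$, and denote the other spins by $s'$. On each $I$-subcube contained in $S$, the function $g=N_i/\ell_i$ has degree at most three, by \eqref{eq:low}. Since $\ell_ig$ has degree at most two, Lemma \ref{lem:cube}(a) gives
\[
g=g_0(s')+\sum_{t\in I}g_t(s')s_t .
\]
The part of $N_i$ quadratic in $s_I$ does not depend on $s'$. By Lemma \ref{lem:cube}(a) again, neither do the $g_t$, $t\in I$. The coefficient of $s_t$ in $N_i$ is $y_{it}g_0(s')+g_t\,\ell_i|_{s_I=0}$, and it is affine in $s'$. So $g_0$ is affine too.

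Hence $N_i=\ell_ig$ for a single $g\in\mc A_i$, on a set of density at least $1-2^{-93}$. A nonzero polynomial of degree at most two is nonzero on at least a quarter of the cube, so the equality holds everywhere. This proves (a).

\emph{Step 4: general couplings.} Take a point of $\mc W$ with no exceptional coordinate, so that $S$ is the whole cube. Form \eqref{eq:marks} with $u^\Sigma$, where $\Sigma$ is nonempty and proper, add $\theta\,T(u,\mathbf1)$, and suppose the sum vanishes. Step 2 still applies with $\theta$ adjoined to $\mathbb F$, since $17+18\cdot23<18\cdot24$.

Since $\Gamma$ is connected, some edge $ij\in\Gamma$ has exactly one end in $\Sigma$. For this edge $\kappa\ne0$, and the coefficient of $x^+z^-$ is $\gamma^{-+}\varphi_1+\theta\varphi_2$. So $\theta=0$. Thus all the assertions of (b) hold at this complex point.

Whenever each $\ell_i$ depends on at least three spins, the solutions $N_i=\ell_ig_i$, $P=-\frac12\sum s_ig_i$ form a space of the fixed dimension $n^2$. So the assertions of (b) say that certain matrices, rational in $(y,u)$, have the largest possible rank. They therefore hold outside a proper algebraic subset of the complex aligned pairs supported on $\Lambda$. The Hermitian pairs are a real form of this space, and (b) follows.

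For (c), take a skeleton of $K_{n+1}$ with algebraically independent couplings. No denominator vanishes, and Steps 2 and 3 made no use of the fields, so they apply on the whole cube. The same rank argument passes to almost all $y$.
\end{proof}

\subsection{Duals are almost everywhere or almost nowhere}\label{s:all}

The spectrum is encoded by the polynomial map $p(H)=(\tr H^k)_{k=1}^{2^n}$. On $V_\Lambda$ this map is proper, because it contains $\tr H^2$. Call $H\in V_\Lambda$ \emph{regular} if its $K$-orbit has dimension $3n$ and $dp_H$ has rank $9e$, and \emph{singular} otherwise.

At a regular point, $\ker dp_H$ is the tangent space of the orbit. So $p$ embeds a small slice transverse to the orbit, and the $K$-translates of the slice fill a neighborhood of the orbit. In particular, isospectral laws near that orbit are $K$-conjugate.

I use the standard dimension theory of semialgebraic sets \cite{BCR}.

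\begin{proposition}\label{prop:codim}
For admissible $\Lambda$, the rank of $dp$ is at most $9e$. The singular set is closed and has codimension at least two. Its image under $p$ has dimension at most $9e-2$.
\end{proposition}

\begin{proof}
Consider first the orbits of dimension below $3n$. An infinitesimal rotation fixing $H$ consists of antisymmetric $3\times3$ matrices with $a_iJ_{ij}=J_{ij}a_j$. Then $a_i$ commutes with $J_{ij}J_{ij}^T$. If $a_i\ne0$, every $J_{ij}$ at the site $i$ has a repeated singular value.

Suppose the Lie algebra of the stabilizer involves exactly $k\ge1$ sites. At least $kd/2$ distinct matrices $J_{ij}$ then satisfy a nontrivial polynomial equation. These $H$ form a set of codimension at least $kd/2\ge3k+2$, and their orbits have dimension at least $3n-3k$. So both bounds hold for them. In particular, generic orbits have dimension $3n$, whence $\operatorname{rank}dp\le9e$ everywhere.

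It remains to show that the algebraic cone $\{\operatorname{rank}dp<9e\}\subset V_\Lambda^\C$ has codimension at least two. Indeed, its real points then have codimension at least two, and on those with $3n$-dimensional orbits $p$ lowers the dimension by at least $3n$.

Suppose instead that the cone contains the zero set of a nonconstant homogeneous polynomial $f$. I claim that $f$ has zeros $H_\epsilon=H(y_\epsilon,\epsilon u_\epsilon,0)$ such that, as $\epsilon\to0$, $(y_\epsilon,u_\epsilon)$ tends to an almost free point $(y,u)\in\mc W$.

This is clear if $f$ vanishes on $\mc W$. Otherwise, on $\mc W$,
\[
f(H(y,\epsilon u,0))=\epsilon^k\big(f_0(y,u)+O(\epsilon)\big),
\]
where $f_0\neq0$ is homogeneous of the same positive degree as $f$. Choose a coordinate on which $f_0$ depends. Give the others algebraically independent values for which it still does, and solve $f_0=0$. This gives an almost free point. Hurwitz's theorem, in the chosen coordinate, supplies the zeros $H_\epsilon$.

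For $s\in S$, the eigenvalue $\lambda_s$ of $H_\epsilon$ is simple, so it is locally a holomorphic function of $p$. Evaluate $d\lambda_s$ on the tangent vector $(\dot y,\epsilon^{-1}w,\epsilon^{-2}\dot c)\in V_\Lambda^\C$. By \eqref{eq:series}, the result tends to
\[
E_{\dot y}+\sum_i\frac{u_i^+w_i^-+u_i^-w_i^+}{L_i}+T(u,\dot c).
\]
Suppose this vanishes on $S$. Lemmas \ref{lem:separate}(a) and \ref{lem:cube}(b) give $\dot c=0$ and $w_i^\pm=\pm\omega_iu_i^\pm+\beta_i^\pm\ell_i$. The $3n$ numbers $\omega_i,\beta_i^\pm$ then fix $E_{\dot y}$ on $S$, and hence $\dot y$. So the limiting linear map has rank at least $9e$. The same is then true of $dp$ at $H_\epsilon$ for small $\epsilon$, a contradiction.
\end{proof}

Let $\Omega\subset V_\Lambda$ consist of the regular laws with $J_{ij}\neq0$ on all edges whose spectrum occurs
\begin{enumerate}
\item at no singular point of any $V_{\Lambda'}$ with $\Lambda'$ admissible and having $e$ edges, and
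\item at no point of any $V_{\Lambda'}$ with $\Lambda'$ admissible and having fewer edges.
\end{enumerate}
The excluded spectra form a closed semialgebraic set of dimension at most $9e-2$. The fibers of $p$ in the regular set have dimension $3n$. So the complement of $\Omega$ is closed and semialgebraic, of codimension at least two. Hence \emph{$\Omega$ is open, connected, and of full measure}.

\begin{proposition}\label{prop:dichotomy}
The laws in $\Omega$ that have a dual form either all of $\Omega$, or a closed subset of measure zero.
\end{proposition}

\begin{proof}
Let $H\in\Omega$. The laws isospectral to $H$, in the finitely many relevant spaces $V_{\Lambda'}$, form a compact set of regular points, and hence finitely many $K$-orbits. Take small slices $S_1,\dots,S_r$ at those not equivalent to $H$. Since the group of equivalences is compact, their points are not equivalent to laws near $H$.

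By properness, a law isospectral to some $\tilde H$ near $H$ lies near one of the orbits. Suppose that orbit is equivalent to $H$. The equivalence carries $\Lambda'$ onto $\Lambda$, because all $J_{ij}\ne0$ and the numbers of edges agree. The law is then equivalent to $\tilde H$, by the regularity of $H$.

Thus $\tilde H$ has a dual exactly when $p(\tilde H)\in\bigcup_kp(S_k)$. Each $p(S_k)$ is an analytic submanifold through $p(H)$. So the set in question is, near every point of $\Omega$, the zero set of a real analytic function. Since $\Omega$ is connected, the claim follows.
\end{proof}

\subsection{Spectra that only classical laws can have}\label{s:classical}

\begin{proposition}\label{prop:classical}
There is a nonempty open set $\mc O$ of real $y$ supported on $\Lambda$, fields included, with the following property. Let $y\in\mc O$ have rationally independent coordinates, let $\Lambda'$ be admissible with $e$ edges, and let $H'\in V_{\Lambda'}$ have the spectrum of $E_y$. Then $H'$ is equivalent to $E_y$ or, only when $\Lambda=K_n$, to the law obtained by exchanging the index $0$ with another index in $y$.
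\end{proposition}

\begin{proof}
\emph{Step 1: an extremal law.} Put $m=n+e$ and $H_*=\sum_iZ_i+\sum_{ij\in\Lambda}Z_iZ_j$, and define $H_*'$ in the same way on $\Lambda'$. Identify a configuration with its set $A$ of down spins. Then $H_*$ takes the value $m-2\cut(A)$, and $2^{-n}\tr H_*^2=m$.

I recall an inequality of Wyderka and G\"uhne \cite[Proposition 3]{WG}, with its proof. Take three neighbors $j_1,j_2,j_3$ of $i$. For each $r\in\Z_3$, the nine operators $\sigma_i^a\sigma_{j_{a+r}}^b$ anticommute pairwise, so their squared expectations sum to at most $1$. Sum over $r$ and average over the triples. This gives $\sum_{j\sim i}\sum_{a,b}\langle\sigma_i^a\sigma_j^b\rangle^2\le d$ in every state.

Consequently $\sum_B\langle B\rangle^2\le m$, where $B$ runs over the Pauli basis of $V_{\Lambda'}$. Equality requires all Bloch vectors to have length one.

Let $H'=\sum h_BB$ have the spectrum of $H_*$. In its top eigenvector,
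\[
m=\sum h_B\langle B\rangle\le\Big(\sum h_B^2\Big)^{1/2}\Big(\sum\langle B\rangle^2\Big)^{1/2}\le m .
\]
So this vector is a product state and $h_B=\langle B\rangle$. That is, $H'$ is $K$-conjugate to $H_*'$.

Now let $E=E_y$ be close to $H_*$, and let $H'$ be isospectral to $E$. By properness, $H_*'$ has the spectrum of $H_*$, and after a rotation $H'$ is aligned and close to $H_*'$.

\emph{Step 2: a spectral test.} With eigenvalues in decreasing order, define
\[
\Phi(H)=2^{-n}\sum_k\lambda_k(H)\lambda_k(H_*)-\lambda_1(H).
\]
This depends only on the spectrum. It is analytic near $H_*$, since it involves only the sums of the eigenvalues in the clusters coming from the levels of $H_*$.

For $X\in V_\Lambda$ we have $2^{-n}\tr(XH_*)=\bra\emptyset X\ket\emptyset$. If $H\in V_\Lambda$ is close to $H_*$ and commutes with it, its cluster projections are those of $H_*$. Hence $\Phi(H)=0$ and $d\Phi_H=0$ on $V_\Lambda$. In particular $\Phi(E)=0$.

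For off-diagonal $X$, second-order perturbation theory gives $\Phi(H_*+X)=q(X)+O(\|X\|^3)$, with
\[
q(X)=2^{-n-1}\sum_{\cut(A)\ne\cut(A')}|\bra AX\ket{A'}|^2-\sum_{A\ne\emptyset}\frac{|\bra AX\ket\emptyset|^2}{2\cut(A)},
\]
the first sum being over ordered pairs. The contributions of different flips add. In the following list, $\ell_i$ and $L_{ij}$ are those of $H_*$, and $\mathbb E$ is the average over the cube.
\begin{enumerate}
\item For a single flip, write $u_i=v+\beta\ell_i$, with $v$ vanishing at $A=\emptyset$. Then $\mathbb E[v\ell_i]=0$, the terms in $\beta$ cancel, and the contribution is $\frac12\mathbb E[|v|^2\,1_{\ell_i\ne0}]$. If $u_i\ne0$ is aligned, then $v\ne0$, and this is positive by Lemma \ref{lem:cube}(a).
\item The term $c_{ij}^{++}$, with its conjugate, contributes at least $(\frac18-\frac1{4d})|c_{ij}^{++}|^2$. Indeed, for $s_i=s_j=1$, $L_{ij}$ is a nonzero affine function, so it is nonzero at least half of the time.
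\item The \emph{hopping} term $c_{ij}^{+-}$ is absent from the second sum. On a lattice its contribution is positive, because $i$ and $j$ have different closed neighborhoods. On $K_n$ it commutes with $H_*$.
\end{enumerate}

Let $V_0$ consist of the diagonal laws, together with the hopping terms if $\Lambda=K_n$. Near $H_*$, both $\Phi$ and $d\Phi$ vanish on $V_0$, and the Hessian is positive in the remaining aligned directions. By Taylor's theorem, all aligned zeros of $\Phi$ near $H_*$ lie in $V_0$. Apply this on $\Lambda'$. Since $\Phi(H')=\Phi(E)=0$, we get $H'=E'+C'$, where $E'=E_{y'}$ is diagonal, and $C'$ consists of hopping terms and vanishes for lattices.

\emph{Step 3: lattices.} Here $\Lambda'$ is a lattice of the same degree. There is a bijection $\pi$ of configurations with $E'(\pi A)=E(A)$, and $\pi\emptyset=\emptyset$. The condition $E_y\circ\pi^{-1}\in V_{\Lambda'}$ is rational and linear in $y$. It holds at a rationally independent point, so it holds for all $y$.

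Thus $\pi$ induces an isometry between the two $m$-dimensional spaces of diagonal laws, and it preserves their reproducing kernels. The kernel is $m-2\cut(A\triangle A')$, so
\[
\cut'(\pi A\,\triangle\,\pi A')=\cut(A\,\triangle\,A').
\]
By Lemma \ref{lem:graph}(b), $\pi$ maps sites to sites, and this map is a graph isomorphism. Relabel so that it is the identity. The image of an edge $\{i,j\}$ is an edge whose symmetric differences with $\{i\}$ and $\{j\}$ are single sites, so it is $\{i,j\}$. The values of a diagonal law on $\emptyset$, the sites and the edges determine it. Hence $E'=E$.

\emph{Step 4: the complete graph.} View configurations as subsets of $\{0,\dots,n\}$ modulo complement, and put $r_i=\sum_{j\ne i}y_{ij}$. Below the top level, the first level of $H_*$ consists of the $n+1$ singletons, and the second of the pairs. On them,
\begin{equation}\label{eq:levels}
E(\{i\})=E(\emptyset)-2r_i,\qquad E(\{i,j\})=E(\emptyset)-2(r_i+r_j-2y_{ij}).
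\end{equation}
The operator $H'=E'+C'$ preserves the levels, and $E'(\emptyset)=E(\emptyset)$. Its off-diagonal entries on the first level are exactly the coefficients of $C'$.

Let $\mc D$ be the space of $y$ with all $r_i$ equal. Choose $y^1\in\mc D$ near $(1,\dots,1)$, lying in no proper rational subspace of $\mc D$. Its entries are distinct, since for any two edges some Hamiltonian cycle contains just one of them.

Take first $y=y^1$. The first level is then completely degenerate. So $C'=0$ and $r_i'=r_i$, and by \eqref{eq:levels} the vector $y'$ is a permutation of the entries of $y^1$.

By the choice of $y^1$, this permutation preserves $\mc D$. It therefore preserves $\mc D^\perp+\R(1,\dots,1)$, which is the space of vectors $(a_i+a_j)_{i<j}$. If such a vector is nonconstant with entries $0$ and $1$, the $a_i$ take two values, one of them only once. So the only such vectors with exactly $n$ ones are the stars of $K_{n+1}$. The permutation thus permutes the stars, and comes from a permutation $\pi$ of $\{0,\dots,n\}$.

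Now let $y$ lie in a small neighborhood $\mc O$ of $y^1$. By compactness, $C'$ is small and $y'$ is close to some $\pi y^1$. The eigenvalues on the second level are simple, so they equal the diagonal entries up to $O(\|C'\|^2)$. The map $y\mapsto(r_i+r_j-2y_{ij})$ is injective, since summing over $j\neq i$ gives $(n-3)r_i+\sum_kr_k$. Hence $y'=\pi y+O(\|C'\|^2)$.

Let $\lambda^1$ be the common value of $E_{y^1}$ on the first level. Equating the traces of $(H'-\lambda^1)^2$ and $(E-\lambda^1)^2$ on that level gives
\[
\|C'\|^2=O\big(\|y-y^1\|\,\|C'\|^2+\|C'\|^4\big).
\]
If $\mc O$ is small enough, this forces $C'=0$, and then $y'=\pi y$.
\end{proof}

\subsection{A law without duals}\label{s:example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:dichotomy}, it suffices to find one law in $\Omega$ without duals. Fix a Hermitian aligned $(y,u)$ satisfying Lemma \ref{lem:separate}(b), and also (c) if $\Lambda=K_n$, with $y\in\mc O$ rationally independent. Since $\Omega$ is dense and $K$-invariant, it contains aligned laws
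\[
H_\epsilon=H(y_\epsilon,u_\epsilon,c_\epsilon)=H(y,\epsilon^2u,\epsilon^3\mathbf1)+O(\epsilon^9).
\]
Suppose that $H_\epsilon$ has a dual $H'$ along a sequence $\epsilon\to0$. I pass to subsequences freely. By properness and Proposition \ref{prop:classical}, after an equivalence $H'=H(y',u',c')$ lies in $V_\Lambda$, is aligned, and tends either to $E_y$ or to $E_y$ with the ghost exchanged. The limit has simple spectrum, so the eigenvalues are matched by their labels. Steps 1--3 treat the first case, and Step 4 the second.

\emph{Step 1: the sizes of the flips.} Put $\rho=\epsilon^2+\|u'\|+\|c'\|$, which tends to $0$. By \eqref{eq:series}, $y'-y=O(\rho^2)$. So all denominators may be evaluated at $y$, with an error $O(\rho^4)$. Subtract the two expansions, and put the third-order terms in the error. Separation gives
\begin{equation}\label{eq:second}
\dist\big(|u_i'|^2-|u_{\epsilon,i}|^2,\ \ell_i\mc A_i\big)=O(\rho^3),\qquad |c_{ij}'^{\,\alpha\beta}|^2-|c_{\epsilon,ij}^{\alpha\beta}|^2=O(\rho^3).
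\end{equation}
A nonzero aligned form is not a multiple of $\ell_i$, because $y_{0i}\ne0$. By Lemma \ref{lem:cube}(d) and compactness of the unit sphere, aligned forms $w$ satisfy
\begin{equation}\label{eq:coercive}
\|w\|^2\le\mathrm{const}\cdot\dist(|w|^2,\ell_i\mc A_i).
\end{equation}
Hence $\rho^2=O(\epsilon^4+\rho^3)$, so $\rho=O(\epsilon^2)$. Then \eqref{eq:second} gives $c'=O(\epsilon^3)$.

\emph{Step 2: their orientations.} We may assume $\epsilon^{-2}u'\to w$. By \eqref{eq:second}, $|w_i|^2-|u_i|^2\in\ell_i\mc A_i$. By Lemma \ref{lem:cube}(c) and alignment, $w_i$ is a phase times $u_i$ or $\overline{u_i}$. Rotations about the $z$ axes remove the phases, so that $w=u^\Sigma$ for some $\Sigma$. We may also assume $\epsilon^{-3}c'\to c_\infty$.

The terms omitted in \eqref{eq:series}, and the error from the denominators, are now $O(\epsilon^8)$. Divide the difference of the two expansions by $\epsilon^7$. In the limit, $T(u,\mathbf1)-T(u^\Sigma,c_\infty)$ lies in the finite-dimensional space of functions $P+\sum N_i/L_i+\sum N_{ij}/L_{ij}$. By Lemma \ref{lem:separate}(b), $\Sigma$ is empty or contains all sites. Transposing $H'$ if necessary, we have $u'=\epsilon^2u+o(\epsilon^2)$.

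\emph{Step 3: exact equality.} Write $H'-H_\epsilon=H(\dot y,\dot u,\dot c)$. Further small rotations of $H'$ about the $z$ axes achieve $\operatorname{Im}\langle u_i,\dot u_i\rangle=0$ for all $i$. Put
\[
\delta=\max\big(\|\dot y\|,\ \epsilon^2\|\dot u\|,\ \epsilon^4\|\dot c\|\big),
\]
which is positive because $H'$ is a dual.

On the segment from $H_\epsilon$ to $H'$, the three parameters are $y+O(\epsilon^4)$, $\epsilon^2u+o(\epsilon^2)$ and $O(\epsilon^3)$. There the $y$-derivative of $\lambda_s-E(s)$ is $O(\epsilon^4)$, the $u$-derivative of $T$ is $O(\epsilon^5)$, and the $(u,c)$-derivatives of the omitted terms are $O(\epsilon^6)$. Evaluating the denominators at $y$ costs $O(\epsilon^6\|\dot u\|+\epsilon^7\|\dot c\|)$. Integrating $d\lambda_s$ along the segment therefore gives
\begin{equation}\label{eq:final}
E_{\dot y}+\epsilon^2\sum_i\frac{2\operatorname{Re}(\overline{u_i}\,\dot u_i)}{L_i}+\sum_{i<j}\frac{N_{ij}}{L_{ij}}+\epsilon^4\,T(u,\dot c)=o(\delta),
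\end{equation}
where $N_{ij}=|c_{ij}'^{\,s_i,s_j}|^2-|c_{\epsilon,ij}^{s_i,s_j}|^2$.

By separation, $\epsilon^4\dot c$, $N_{ij}$ and $\epsilon^2\dist(\operatorname{Re}(\overline{u_i}\,\dot u_i),\ell_i\mc A_i)$ are all $o(\delta)$. By Lemma \ref{lem:cube}(b), the last distance vanishes for an aligned $\dot u_i$ only if $\dot u_i$ is an imaginary multiple of $u_i$. That direction has been removed, so $\epsilon^2\dot u=o(\delta)$. Then \eqref{eq:final} gives $\dot y=o(\delta)$. Altogether $\delta=o(\delta)$, which is impossible.

\emph{Step 4: the ghost.} Let $\Lambda=K_n$, and let the limit of $H'$ be $E_y$ with the index $0$ exchanged with, say, $1$. Extend both expansions to even functions of $n+1$ free spins, and exchange the names of the spins $0$ and $1$ in that of $H'$. Now $H_\epsilon$ has no flip at $0$, and $H'$ has none at $1$.

Lemma \ref{lem:separate}(c) gives \eqref{eq:second} for all indices $0,\dots,n$, with $u_{\epsilon,0}=0$ and $u_1'=0$. The bound \eqref{eq:coercive} still applies. Indeed, the forms $u_{\epsilon,i}$ omit $s_0$ and the forms $u_i'$ omit $s_1$, while $\ell_i$ contains every spin other than $s_i$. Also, by parity, $g$ has no constant term in an equality $|w|^2=\ell_ig$.

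As in Step 1, $\rho=O(\epsilon^2)$. But then \eqref{eq:second} for $i=1$ gives $\epsilon^4\|u_1\|^2=O(\epsilon^6)$, a contradiction.

So $H_\epsilon$ has no dual when $\epsilon$ is small.
\end{proof}

%--------------------------------------------------------
\section{What do the clicks still hide?}

It was known that the unitaries commuting with $\hat H$ turn one local TPS into many others \cite{Sto22,Sto24}. We can now show that, apart from transposition, there is no further ambiguity.

Call $(W\hat HW^{-1},W\psi)$ a \emph{local description} of a state $\psi\in\mc H$ if its law lies in $V_\Lambda$. Equivalences act on descriptions, with transposition acting on the wavefunction by complex conjugation.

\begin{theorem}\label{thm:hidden}
Let $\Lambda$ be admissible. For almost every $H\in V_\Lambda$, the following holds whenever $\hat H$ has the spectrum of $H$.

(a) The TPSs in which $\hat H$ is local on $\Lambda$ form at most two orbits of the group of unitaries commuting with $\hat H$. Each orbit has dimension exactly $2^n-1$.

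(b) Let $\ket k$ be the eigenvectors of $H$, and let $p_k$ be the probabilities of the corresponding energies in $\psi$. Up to equivalence, the local descriptions of $\psi$ are exactly the pairs
\[
\Big(H,\ \sum_k\sqrt{p_k}\,e^{i\theta_k}\ket k\Big),\qquad\theta_k\in\R .
\]
No history of clicks distinguishes among them.
\end{theorem}

\begin{proof}
Almost every $H$ is regular and has no duals. Almost every $H$ also has simple spectrum, since the discriminant is nonzero at a generic $E_y$. Choose frames $W_1,W_2$ in which the law is $H$ and $H^T$. By Theorem \ref{thm:main}, every local frame is $gW_1U$ or $gW_2U$, where $g$ is a product of single-qubit unitaries and a permutation, and $U$ commutes with $\hat H$. Conversely, $W_1U$ and $W_2U$ are local frames for all such $U$.

Modulo a global phase, these $U$ form a torus of dimension $2^n-1$. Only finitely many of them fix a given local TPS, because the stabilizer of a regular law in $K$ is finite. This proves (a).

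The unitaries $U$ change the phases in the energy basis arbitrarily. Neither they nor complex conjugation change the $p_k$. With Proposition \ref{prop:clicks}, this proves (b).
\end{proof}

These results have limits. They do not cover interactions among three or more qubits, larger local dimensions, nearest-neighbor lattices or small systems. Nor do they cover families of measure zero, such as translation-invariant laws. They also give no bound on the number of clicks needed. It may be very large, since there is evidence that even random-matrix spectra can be matched by $2$-local laws to exponential accuracy \cite{LMS}.

Within these limits, the question of \cite{Sto14} has a complete answer. An observer with a clock, who knows only that the world is local in some frame, can almost surely find the interaction graph and all the couplings, up to equivalence. Of the wavefunction on that graph, the observer can find the energy distribution and nothing else.

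\end{document}
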